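# Stable Husimi distributions of quantum map eigenstates from less than half the Heisenberg time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The projectors on almost all eigenstates of a quantum map are approximated in trace norm by powers of the propagator that stop strictly before half the Heisenberg time. The coefficients depend only on the determinant and on the traces up to the same time. The construction tolerates errors of a size independent of the dimension, and it always returns real levels and non-negative Husimi distributions. It is proved to work for Poisson, COE and CUE level statistics, for which the resummed spectral determinant can lose half of the levels under errors that tend to zero.

## 1. Introduction

A basic question of quantum chaos is how much of the dynamics is needed to fix a single stationary state. Semiclassical theory supplies traces and matrix elements of the propagator as sums over classical orbits [1], but only for finite times and only approximately. A useful formula for an eigenstate should therefore involve short times, and it should survive errors in its ingredients.

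The first requirement is addressed by resummation of the spectral determinant [2]. For a quantum map $U$ of dimension $N$ the Heisenberg time is $N$. Saraceno and Monastra [3] expressed each eigenprojector exactly through the powers $U^n$ with $|n|\le N/2$ and their traces. Inserting periodic orbit sums then gave them the Husimi distributions. Other resummed formulas for wave functions use the same cutoff [4].

Resummation gives no guarantee on the second requirement. With inexact traces the zeros of the determinant may leave the unit circle [5], and the distributions may become negative, as was observed in [3]. Rigorous work on long orbit sums [6] concerns the ingredients rather than this inversion step.

Harmonic inversion avoids the determinant, but it needs a signal four times longer [7], or additional cross-correlated signals [8]. The stability theory of frequency estimation [9] treats the weights of the frequencies as unknown, so that it needs at least about $N$ traces. At the critical density itself, Ghosh, Bufetov, and Bourgade, Sodin and Zeitouni [10] determined when a band-limited function is fixed by its exact values on a random matrix spectrum. To our knowledge, no reconstruction of levels and eigenstates with a stability bound uniform in $N$ was known at time $N/2$.

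Here we give one, and it works even below that time. For any accuracy $\eta$ there are $\delta,\varepsilon>0$, independent of $N$, such that data up to time $(\frac12-\delta)N$ with errors $\varepsilon$ give all but a fraction $\eta$ of the levels, projectors and Husimi distributions to accuracy $\eta$. Nothing is assumed about the eigenvectors. The gain comes from the fluctuations of the spectrum, and it disappears for equally spaced levels.

Section 2 shows that the levels and the projectors are stably determined by the shortened data. Section 3 gives the reconstruction in the coherent state representation and proves the main theorem. Section 4 verifies the assumptions for the standard ensembles, makes the comparison with resummation, and shows that the constant $\frac12$ is optimal. The analytic lemma behind the construction is proved in the Appendix.

## 2. Projectors on single eigenstates

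Write $e(x)=\exp(2\pi ix/N)$ and $U=\sum_j e(x_j)P_j$, with orthogonal projectors $P_j$ of rank one. The levels $x_j$ have unit mean spacing. We list them in increasing order and set $x_{j+N}=x_j+N$. Sums over levels run over one period. The traces are $b_n=\sum_j e(nx_j)$.

A *filter* of degree $T$ is a real trigonometric polynomial $c(x)=\sum_{|n|\le T}c_ne(nx)$. It defines the operator $\hat c=\sum_n c_nU^n$, whose distance from $P_k$ in trace norm is

$$\ell_k(c)=\|\hat c-P_k\|_1=\sum_j|c(x_j)-\delta_{jk}|. \tag{1}$$

For $\zeta=x+iy$ we use the real form of the spectral determinant and the fluctuating part of its logarithm,

$$Z(\zeta)=\prod_j2\sin\frac{\pi(\zeta-x_j)}N,\qquad X(\zeta)=\log|Z(\zeta)|-\pi|y|.$$

Then $X(\bar\zeta)=X(\zeta)$, and for $y\ge0$

$$X(\zeta)=-\mathrm{Re}\sum_{n\ge1}\frac{\bar b_n}{n}\,e(n\zeta). \tag{2}$$

A simple identity shows why the time $N/2$ can be reduced. For even $N$ and a simple spectrum, the filter

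$$c(x)=\frac\pi N\frac{Z(x)}{Z'(x_k)}\left[\cot\frac{\pi(x-x_k)}N-\cot\frac{\pi(x-x_l)}N\right]$$

has degree $N/2-1$ and gives $\hat c=P_k-[Z'(x_l)/Z'(x_k)]P_l$. Thus the last power can be dropped at little cost if $|Z'|$ is much smaller at some other level. The aim is to drop a number of powers proportional to $N$, while keeping the coefficients under control.

We consider a sequence of maps with $N\to\infty$, each of which may be random. The symbols $\langle\cdot\rangle$ and Prob refer to a point $x$ uniform in $[0,N)$, and to the ensemble if there is one. Means over $k$ also include the ensemble. We assume the following.

- **(S1)** The variance $\Sigma^2(r)$ of the number of levels in $[x,x+r)$ is at most $Ar$, for $0<r\le N$.
- **(S2)** For every $a>0$, $\ \lim_{r\to\infty}\limsup_{N\to\infty}\mathrm{Prob}\big(|X(x+r)-X(x)|\le a\big)=0$.
- **(S3)** Call a level $\gamma$-isolated if no other level lies at distance less than $\gamma$, and let $f(\gamma)$ be the mean fraction of levels that are not. Then $\lim_{\gamma\to0}\limsup_{N\to\infty}f(\gamma)=0$.

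Condition (S2) says that $|Z|$ changes by large factors over many level spacings. Below, $C$ denotes constants that depend only on $A$.

Let $d(t)$ be the distance from $t$ to $N\mathbb Z$, and put $\rho(t)=1/(1+d(t)^2)$ and $B(x)=\sum_j\rho(x-x_j)$. From (S1) we get

$$\sum_{n=1}^{L}\langle|b_n|^2\rangle\le CNL,\qquad \langle|X(x+\zeta)-X(x)|^2\rangle\le C|\zeta|,\qquad\langle B^2\rangle\le C. \tag{3}$$

For the first bound, take $r=N/2L$ in $\Sigma^2(r)=\frac2{\pi^2}\sum_{n\ge1}\langle|b_n|^2\rangle n^{-2}\sin^2(\pi nr/N)$. For the second, insert $|e(n\zeta)-1|\le\min(2,2\pi n|\zeta|/N)$ in (2) and sum over dyadic ranges of $n$. For the third, split $B$ into contributions from unit intervals.

Both the levels and the projectors will be controlled by one lemma.

**Lemma.** *Assume (S1) and (S2). Given $A_1$ and $0<\eta<\frac12$, there are $H\ge16$ and $N_0$ such that the following holds for $N\ge N_0$. Let $m(\zeta)\ge0$ be a function, possibly random, such that $m|Z|$ is continuous and $N$-periodic on $\mathbb C$ and its logarithm is subharmonic or identically $-\infty$. If*

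$$\big\langle\log^+\!\big(e^{\pi|y|}\,m(x+iy)\big)\big\rangle\le A_1\big(|y|^{1/2}+|y|^{-1/2}\big)\qquad(0<|y|\le8H), \tag{4}$$

*then $\mathrm{Prob}(m(x)>\eta)\le\eta$.*

The reason is that (4) makes $m|Z|$ grow slowly away from the real axis, so that it is nearly constant over many spacings. By (S2) the function $|Z|$ is not, and the two facts are compatible only if $m$ is small. The link between measures with a spectral gap and slowly growing entire functions is classical; see [11].

### 2.1 Levels

Let $\tilde x_j$ be any other $N$ real levels, ordered and continued in the same way, with traces $\tilde b_n$. Put $\Delta_n=\tilde b_n-b_n$ and $\alpha=N^{-1}\sum_j(\tilde x_j-x_j)$. A cyclic relabelling changes $\alpha$ by an integer, so we take $|\alpha|\le\frac12$. The ratio of the two determinants is $e^{2\pi i\alpha}$.

**Proposition 1.** *Assume (S1) and (S2). For every $\eta>0$ there are $\delta,\varepsilon>0$ such that, for large $N$ and $(\frac12-\delta)N\le T\le N/2$, the condition*

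$$|e^{2\pi i\alpha}-1|^2+\sum_{n=1}^T\frac{|\Delta_n|^2}{n^2}\le4\varepsilon^2 \tag{5}$$

*implies that the mean of $|\tilde x_k-x_k|$ over $k$ is at most $\eta$.*

*Proof.* We may take $\delta\le\frac14$ and $\varepsilon\le1$. Let $\tilde Z$ be the determinant built on the levels $\tilde x_j$. For $y>0$,

$$\tilde Z/Z=e^{g},\qquad g(\zeta)=i\pi\alpha-\sum_{n\ge1}\frac{\bar\Delta_n}{n}\,e(n\zeta).$$

Let $w(x)=\sum_{j\in\mathbb Z}(1_{x_j\le x}-1_{\tilde x_j\le x})$ be the difference of the two staircases. Comparison of Fourier coefficients gives $\mathrm{Im}\,g=\pi w$ on the real axis. Since both sequences are ordered,

$$\int_0^N|w|\,dx=\sum_j|\tilde x_j-x_j|. \tag{6}$$

We first bound the harmonics with $n>T$, on which (5) gives no direct information. Positivity of the Fejér kernel gives, for every integer $n_0$,

$$\sum_{|l|\le T}\Big(1-\frac{|l|}{T+1}\Big)|\tilde b_{n_0+l}|^2\le\sum_{|l|\le T}\Big(1-\frac{|l|}{T+1}\Big)|\tilde b_l|^2 .$$

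By (3) and (5) the right side has mean at most $CN^2$. Summing over blocks of length comparable to $N$, and using (3) for $b_n$, we find $\sum_{n>T}\langle|\Delta_n|^2\rangle/n^2\le C$. Since $\pi|\alpha|\le|e^{2\pi i\alpha}-1|$, it follows that

$$\langle|g(x+iy)|^2\rangle^{1/2}\le2\varepsilon+Ce^{-2\pi Ty/N}\qquad(y\ge0). \tag{7}$$

Take $m=|\tilde Z/Z-1|$, so that $m|Z|=|\tilde Z-Z|$ and $m(\bar\zeta)=m(\zeta)$. From $|e^g-1|\le|g|e^{|g|}$ and Jensen's inequality, the left side of (4) is at most

$$C+\log\big(1+2\varepsilon e^{\pi y}+Ce^{2\pi\delta y}\big).$$

If $\delta\le H^{-1/2}$ and $\varepsilon\le e^{-8\pi H}$, then (4) holds with a constant $A_1$ that depends only on $A$.

Apply the Lemma with a tolerance $\eta_1$. Then $|\mathrm{Re}\,g|\le2\eta_1$ on the real axis, outside a set of probability $\eta_1$. Hölder's inequality and (7) give $\langle|\mathrm{Re}\,g|^{3/2}\rangle\le C\eta_1^{1/4}$. The function $\pi(w-\alpha)$ is conjugate to $\mathrm{Re}\,g$, and conjugation is bounded on $L^{3/2}$ by the theorem of M. Riesz. Hence $\langle|w|\rangle\le C\eta_1^{1/6}+\varepsilon$, and (6) completes the proof. ∎

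### 2.2 Filters

**Proposition 2.** *Assume (S1)–(S3). For every $\eta>0$ there are $\delta>0$ and $M_0$ such that, for large $N$ and $(\frac12-\delta)N\le T\le N/2$, there are filters $c_k^*$ of degree $T$ with*

$$|c_k^*(x)|\le M_0\,\rho(x-x_k),$$

*and the mean of $\ell_k(c_k^*)$ over $k$ is at most $\eta$.*

*Proof.* With $H\ge16$ to be fixed by the Lemma, put

$$\delta=\tfrac12H^{-1/2},\qquad\lambda=e^{-8\pi H},\qquad L=\lfloor\delta N\rfloor,\qquad T'=T-L\ge N/4 .$$

For $u\in\mathbb R^N$ write $\hat u_n=\sum_ju_je(-nx_j)$. Let $\mathcal U$ be the set of $u$ with all $|u_j|\le1$ and with $|\hat u_n|\le\lambda$ for $|n|\le T'$. We have $\ell_k(c)=\max_{|u_j|\le1}\sum_ju_j(\delta_{jk}-c(x_j))$, so the minimax theorem gives

$$E_k:=\min_{\deg c\le T'}\Big[\ell_k(c)+\lambda\sum_n|c_n|\Big]=\max_{u\in\mathcal U}u_k\le1. \tag{8}$$

We show that $E_k$ is small on average. Define

$$F_u(\zeta)=\frac\pi N\sum_ju_j\cot\frac{\pi(\zeta-x_j)}N,\qquad m(\zeta)=\max_{u\in\mathcal U}|F_u(\zeta)| .$$

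The functions $ZF_u$ form a compact family of entire functions. Thus $m|Z|$ is continuous and periodic, its logarithm is subharmonic, and $m(\bar\zeta)=m(\zeta)$. For $y>0$,

$$F_u(\zeta)=-\frac{i\pi}N\Big(\hat u_0+2\sum_{n\ge1}\hat u_ne(n\zeta)\Big).$$

Put $q=e^{-2\pi T'y/N}$. Let $a_n$ be $0$ for $n<0$, $\,qn/T'$ for $0\le n\le T'$, and $e^{-2\pi ny/N}$ for $n>T'$. Changing the weights of the harmonics $n\le T'$ costs at most $2\pi\lambda$, so

$$|F_u(x+iy)|\le2\pi\lambda+2\pi\sum_j|K(x-x_j)|,\qquad K(t)=\frac1N\sum_na_ne(nt).$$

The sum of the $a_n$ is at most $CNq(1+1/y)$. The sum of the moduli of their second differences is at most $Cq(1+y)/N$. Two summations by parts, with $|1-e(t)|\ge4d(t)/N$, give $|K(t)|\le Cq(y+1/y)\rho(t)$. Therefore

$$e^{\pi y}m(x+iy)\le2\pi\lambda e^{\pi y}+C(y+1/y)\,e^{4\pi\delta y}B(x).$$

By (3) and Jensen's inequality, (4) holds with $A_1$ depending only on $A$. The Lemma, with a tolerance $\eta_1$, gives $\mathrm{Prob}(m(x)>1)\le\eta_1$.

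Next we pass from $m$ to the residues $u_k$. Let $x_k$ be $\gamma$-isolated, with $\gamma\le1$, and let $0<t<\sigma\le\gamma/2$. In $F_u(x_k+t)-F_u(x_k-t)$ the term $j=k$ has modulus at least $|u_k|/t$. The other terms add up to at most $CtB(x_k)/\gamma^2$. So if $m(x_k+t)\le1$ and $m(x_k-t)\le1$ for some such $t$, then

$$E_k\le2\sigma+C\sigma^2B(x_k)/\gamma^2 .$$

If there is no such $t$, then $m>1$ on a subset of $(x_k-\sigma,x_k+\sigma)$ of measure at least $\sigma$. These intervals are disjoint, so this happens for a mean fraction of at most $\eta_1/\sigma$ of the levels.

The mean of $B(x_k)$ over $k$ is at most $C\langle B^2\rangle$, because $B(x_k)\le3B(x)$ for $|x-x_k|\le1$. Consequently the mean of $E_k$ is at most

$$f(\gamma)+2\sigma+C\sigma^2/\gamma^2+\eta_1/\sigma .$$

Choosing $\gamma$, $\sigma$ and $\eta_1$ in this order makes it less than $\eta$.

Finally, a minimizer $c$ in (8) satisfies $|c(x)|\le1/\lambda$. Multiply it by $\varphi(x-x_k)$, where

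$$\varphi(t)=\Big[\frac{\sin(\pi Lt/N)}{L\sin(\pi t/N)}\Big]^2 .$$

The product has degree at most $T$. Since $0\le\varphi\le1$ and $\varphi(0)=1$, the error $\ell_k$ does not increase. Since $\varphi\le2\delta^{-2}\rho$, we can take $M_0=2/(\lambda\delta^2)$. ∎

## 3. Reconstruction in the coherent state representation

Let $|z\rangle$ be the normalized coherent states, with closure relation $\int|z\rangle\langle z|\,d\mu(z)=I$. The measure $\mu$ has total mass $N$. The Husimi distributions and the return amplitudes are

$$\mathcal H_k(z)=\langle z|P_k|z\rangle,\qquad C_n(z)=\langle z|U^n|z\rangle,$$

and $\int\mathcal H_k\,d\mu=1$. Only the closure relation will be used, so the results hold equally in the coordinate representation.

Suppose that approximations $D^{sc}$, $b_n^{sc}$ and $C_n^{sc}(z)$ to $\det U$, $b_n$ and $C_n(z)$ are given for $1\le n\le T$. These are the ingredients of [3]. We put $C_0^{sc}=1$ and $C^{sc}_{-n}=\overline{C_n^{sc}}$. The errors may depend on $U$ in any way, subject to

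$$|D^{sc}-\det U|^2+\sum_{n=1}^T\frac{|b_n^{sc}-b_n|^2}{n^2}\le\varepsilon^2,\qquad\frac1N\int\sum_{n=1}^T|C_n^{sc}-C_n|^2\,d\mu\le\varepsilon^2. \tag{9}$$

For example, (9) allows errors $\varepsilon/2$ in the determinant, $\varepsilon n/\sqrt N$ in $b_n$, and $\varepsilon/\sqrt N$ in $C_n$. Near half the Heisenberg time these are relative errors of order $\varepsilon$ for a random matrix.

The reconstruction has one parameter $M$ and three steps.

1. Choose $N$ real levels $\tilde x_j$ that minimize the first expression in (9), with their own determinant and traces in place of the true ones.
2. For each $k$, choose a filter $c_k$ of degree $T$ that minimizes $\tilde\ell_k(c)=\sum_j|c(\tilde x_j)-\delta_{jk}|$ subject to $|c(x)|\le M\rho(x-\tilde x_k)$ for all $x$. This is a convex problem.
3. With $c_{k,n}$ the coefficients of $c_k$, put

$$\hat c_k=\sum_{|n|\le T}c_{k,n}U^n,\qquad\tilde{\mathcal H}_k(z)=\max\Big\{0,\sum_{|n|\le T}c_{k,n}C_n^{sc}(z)\Big\}. \tag{10}$$

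With exact data and $T=N/2$, the first step returns the exact levels, by Newton's identities and the symmetry of the characteristic polynomial. For a simple spectrum and large enough $M$, (10) then gives the exact projectors, as in [3].

**Theorem.** *Assume (S1)–(S3). For every $0<\eta<1$ there are $\delta,\varepsilon>0$, $M$ and $N_0$ with the following property. If $N\ge N_0$, $(\frac12-\delta)N\le T\le N/2$, and (9) holds, then after a cyclic relabelling*

$$|\tilde x_k-x_k|\le\eta,\qquad\|\hat c_k-P_k\|_1\le\eta,\qquad\int|\tilde{\mathcal H}_k-\mathcal H_k|\,d\mu\le\eta$$

*for all $k$ outside a set whose mean fraction is at most $\eta$.*

In particular, let $T/N\to\frac12$ and let the errors tend to zero, however slowly. If $M$ grows slowly enough, all but $o(N)$ levels and eigenstates are reconstructed with vanishing error.

*Proof.* Apply Proposition 2 with tolerance $\eta^2/16$ and put $M=3M_0$. Choose $\gamma\le1$ so that $f(\gamma)\le\eta/4$ for large $N$.

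The true levels compete in step 1, so the triangle inequality shows that the fitted levels satisfy (5). By Proposition 1 and (6), we can make $\langle|w|\rangle\le\eta_2$, for any prescribed $\eta_2$, by decreasing $\delta$ and $\varepsilon$.

Let $\mathcal K$ be the set of $k$ such that $x_k$ is $\gamma$-isolated, $|\tilde x_k-x_k|\le\eta$, and $\ell_k(c_k^*)\le\eta/4$. By Markov's inequality its complement has mean fraction at most $\eta/2+\eta_2/\eta$. Isolation gives

$$\sum_{k\in\mathcal K}\rho(x-x_k)\le C/\gamma\quad\text{for all }x. \tag{11}$$

Fix $k\in\mathcal K$. A shift by at most one changes $\rho$ by a factor of at most $3$. So $c_k^*$ is admissible in step 2, and every admissible $c$ obeys $|c(x)|\le3M\rho(x-x_k)$.

The derivative $c'$ obeys the same bound up to a constant. Indeed $c'=V'*c$, where $V(t)=N^{-1}\sum_n\chi(n/N)e(nt)$ and $\chi$ is a fixed smooth cutoff equal to $1$ on $[-\frac12,\frac12]$. Poisson summation gives $|V'|\le C\rho$, and $\rho*\rho\le C\rho$. Hence

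$$|\ell_k(c)-\tilde\ell_k(c)|\le\sum_j|c(x_j)-c(\tilde x_j)|\le\int_0^N|c'||w|\,dx\le CMW_k,$$

where $W_k=\int_0^N|w(x)|\rho(x-x_k)\,dx$. Applying this to $c_k$ and $c_k^*$, and using the minimality of $c_k$, we get

$$\|\hat c_k-P_k\|_1\le\eta/4+CMW_k. \tag{12}$$

The closure relation gives $\int|\langle z|\hat c_k-P_k|z\rangle|\,d\mu\le\|\hat c_k-P_k\|_1$. Taking the positive part in (10) can only reduce the error. The error of the Husimi distribution is therefore at most the right side of (12) plus

$$Q_k=\int\Big|\frac1N\int_0^Nc_k(x)\,Y_z(x)\,dx\Big|\,d\mu(z),\qquad Y_z(x)=\sum_{|n|\le T}\big(C_n^{sc}(z)-C_n(z)\big)e(-nx).$$

By (11), Parseval's identity and (9), the mean over $k$ of $1_{\mathcal K}(k)\,(CMW_k+Q_k)$ is at most $CM(\eta_2+\varepsilon)/\gamma$. The numbers $M$ and $\gamma$ were fixed before $\eta_2$ and $\varepsilon$. Taking the latter small enough and applying Markov's inequality proves the theorem. ∎

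## 4. Model spectra

### 4.1 Poisson, CUE and COE levels

For these three ensembles (S3) holds because the two-point functions are bounded [12]. By rotation invariance we may take $x=0$. Then

$$X(r)-X(0)=\sum_jh(x_j),\qquad h(u)=\log\left|\frac{\sin(\pi(r-u)/N)}{\sin(\pi u/N)}\right|,$$

and $h(r-u)=-h(u)$. Let $\Phi(t)$ be the characteristic function of this sum. Esseen's inequality [13] bounds the probability in (S2) by $Ca\int_{-1/a}^{1/a}|\Phi|\,dt$. By Fatou's lemma it is enough to show that $\limsup_N|\Phi(t)|\to0$ as $r\to\infty$, for each $t\ne0$.

*Independent uniform levels.* Here $\Sigma^2(r)\le r$, and

$$\Phi(t)=\Big[1-\frac1N\int_0^N(1-\cos th)\,du\Big]^N\ \longrightarrow\ \exp\Big[-r\int_{\mathbb R}\big(1-\cos(t\log|1-1/u|)\big)\,du\Big]$$

as $N\to\infty$. The last integral is positive, so (S2) holds.

*CUE.* The identity $\langle|b_n|^2\rangle=\min(n,N)$ gives $\Sigma^2(r)\le r$. By Heine's identity, $\Phi(t)=\det(\Pi e^{ith}\Pi)$, where $\Pi$ projects on $N$ consecutive Fourier modes. With $J=(1-\Pi)e^{ith}\Pi$ we have the standard bound

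$$|\Phi(t)|^2=\det(1-J^\dagger J)\le e^{-\mathrm{tr}\,J^\dagger J},$$

where

$$\mathrm{tr}\,J^\dagger J=\frac12\iint|e^{ith(u)}-e^{ith(u')}|^2\frac{\sin^2\pi(u-u')}{N^2\sin^2(\pi(u-u')/N)}\,du\,du'.$$

Let $N\to\infty$ and then $r\to\infty$. By Fatou's lemma the lower limit of this trace is at least

$$\frac12\iint_{\mathbb R^2}\big||u|^{it}-|u'|^{it}\big|^2\,\frac{\sin^2\pi(u-u')}{\pi^2(u-u')^2}\,du\,du' .$$

This is infinite, because the contribution of the square $u,-u'\in[2^j,2^{j+1}]$ tends to a positive constant. So (S2) holds.

*COE.* Gunson's theorem [14] states that alternate levels of the union of two independent COE spectra form a CUE spectrum. The sum of the two COE staircases minus twice the CUE staircase then takes two consecutive integer values.

The corresponding combination of counts in an interval of length $r$ has modulus at most one, and it vanishes when the interval is empty. Its mean square is at most $2r$, which gives (S1) with $A=6$.

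As in Section 2.1, $X_1+X_2-2X_{\rm CUE}$ is, up to sign, $\pi$ times the conjugate of that step function. Its mean square is therefore at most $\pi^2/4$. If $p$ is the probability in (S2) for the COE, independence gives, for every $\Lambda>0$,

$$p^2\le\mathrm{Prob}\big(|X_{\rm CUE}(r)-X_{\rm CUE}(0)|\le a+\Lambda\big)+C/\Lambda^2 .$$

Thus (S2) holds for the COE as well.

*Individual maps.* Suppose that a sequence of maps obeys (S1), and that its levels, seen from a uniform point $x$, have the same limiting point process as one of these ensembles. This local convergence is what the usual conjectures predict for generic integrable or chaotic maps.

Then (S2) and (S3) follow. To see this, split $h$ into shells $2^iR\le d(u-r/2)<2^{i+1}R$, with $R\ge2r$. Each piece has zero integral and total variation at most $Cr/(2^iR)$. By (S1) the shells together contribute at most $Cr/\sqrt R$ in root mean square, uniformly in $N$. The remaining part of $X(x+r)-X(x)$ is a local statistic, so the limiting law is that of the ensemble. The quantity $f(\gamma)$ is also the mean of a local statistic, uniformly integrable by (S1).

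### 4.2 Comparison with the resummed determinant

The method of [3] computes the coefficients $\beta_n$ of $\det(1-sU)$ for $n\le N/2$ from $n\beta_n=-\sum_{j=1}^n\beta_{n-j}b_j$. It obtains the others by symmetry, and it evaluates the eigenstates at the zeros of the resulting polynomial. This procedure does not have the stability of the Theorem.

**Proposition 3.** *For each of the three ensembles, with even $N$ and $T=N/2$, there are data satisfying (9) with $\varepsilon=\varepsilon_N\to0$ such that the following holds. For every fixed $L$, the mean fraction of levels with no zero of the resummed determinant within distance $L$ in the $\zeta$ plane is at least $\frac12-o(1)$.*

*Proof.* For $s=e(-\zeta)$ we have $\det(1-sU)=\omega s^{N/2}Z(\zeta)$, with $|\omega|=1$. Change $b_{N/2}$ by $-\omega\varepsilon_NN/2$ and leave all other data exact. Only $\beta_{N/2}$ changes, and $Z$ is replaced by $Z+\varepsilon_N$.

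The variable $X(x)$ obeys a central limit theorem with mean zero. Its variance is of order $N$ for independent levels, and of order $\log N$ for the CUE and COE [15]. Hence $\mathrm{Prob}(X(x)<-a_N)\to\frac12$, with $a_N=N^{1/4}$ or $a_N=(\log N)^{1/4}$ respectively. Take $\varepsilon_N=e^{-a_N/2}$.

By the sub-mean-value inequality and (3), the excess of $\log|Z|$ over $X(x)$ on the disc of radius $2L$ about $x$ has a supremum whose mean is bounded uniformly in $N$. So $|Z|<\varepsilon_N$ on this whole disc, for a set of $x$ of probability at least $\frac12-o(1)$.

A level within distance $L$ of such an $x$ has no zero of $Z+\varepsilon_N$ within distance $L$. Counting these levels with (S1) shows that their mean fraction is at least $\frac12-\sqrt{A/2L}-o(1)$. The fraction can only decrease as $L$ grows, so letting $L\to\infty$ removes the second term. ∎

For these same data, the reconstruction of Section 3 recovers all but $o(N)$ of the levels and eigenstates.

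### 4.3 Limits of the method

The constant $\frac12$ cannot be lowered for formulas linear in the powers of $U$. Given any filters $c_k$ of degree $T$, restrict the matrix $c_k(x_j)$ to the indices with $\ell_k(c_k)<1$. It is strictly diagonally dominant, hence invertible, and its rank is at most $2T+1$. So at most $2T+1$ projectors can be approximated with error less than one, whatever the spectrum. In the Theorem, $\delta$ must therefore tend to zero with $\eta$.

Condition (S2) cannot be omitted. For even $N$ the levels $x_j=j$ satisfy (S1) and (S3). Every filter of degree less than $N/2$ obeys $\sum_j(-1)^jc(j)=0$, so $\ell_k(c)\ge1$ for all $k$. The levels themselves are also undetermined, since $j+(-1)^jt$ has the same determinant and the same traces for $n<N/2$.

## 5. Conclusions

For spectra with Poisson or random matrix fluctuations, a number of powers proportional to $N$ can be removed from the projector formula at any prescribed accuracy. The result is stable under errors that need not shrink with the dimension. The levels are real and the distributions non-negative by construction. The tolerances, the cutoff and the size of the coefficients depend only on the accuracy and on the level statistics.

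The Theorem concerns almost all states, not every state. The values of $\delta$ and $\varepsilon$ given by the proof are small and have not been optimized, and the fit in step 1 is not a convex problem. We have not proved the spectral assumptions for any individual chaotic map, nor that a particular periodic orbit approximation satisfies (9). The Theorem reduces the semiclassical calculation of almost all eigenstates to those two inputs.

## Appendix A. Subharmonic functions of slow growth

We prove the Lemma. Constants may now depend on $A_1$. Put $G=\log m+\pi|y|$, so that $v=\log(m|Z|)=X+G$. Write $\mathbb D(x,R)$ for the disc of radius $R$ about $x$. For $\zeta\in\mathbb D(x,R)$, the sub-mean-value inequality gives

$$v(\zeta)-X(x)\le\frac1{\pi R^2}\iint_{\mathbb D(x,2R)}\big(|X-X(x)|+G^+\big).$$

By (3) and (4),

$$\Big\langle\sup_{\mathbb D(x,R)}(v-X(x))^+\Big\rangle\le C\sqrt R\qquad(1\le R\le4H). \tag{A1}$$

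The case $R=1$ gives $\langle\log^+m(x)\rangle\le C$. We can therefore fix $\Lambda>1$, independent of $H$ and $N$, such that $\mathrm{Prob}(m(x)>\Lambda)\le\eta/2$.

We next show that $v$ is nearly constant wherever $m$ is not small. Put $\Gamma=H^{3/4}$. Call $x_0$ *active* if $v\le X(x_0)+\Gamma$ on $\mathbb D(x_0,4H)$, and $v(x_1)\ge X(x_0)-2\Gamma$ at some real $x_1$ with $|x_1-x_0|\le H$. For an active point,

$$\int_{x_0-H}^{x_0+H}|v(t+r)-v(t)|\,dt\le C\,\Gamma\,r\log H\qquad(1\le r\le H). \tag{A2}$$

This is a standard consequence of the Riesz decomposition [16]. The function $X(x_0)+\Gamma-v$ is non-negative and superharmonic on $\mathbb D(x_0,4H)$, and it is at most $3\Gamma$ at $x_1$. It is thus a Green potential plus a non-negative harmonic function.

The Green function between $x_1$ and any point of $\mathbb D(x_0,3H)$ is bounded below by an absolute positive constant. So the Riesz mass in that disc is at most $C\Gamma$. After the potential of this mass is subtracted, what remains is non-negative and harmonic on $\mathbb D(x_0,3H)$. By Harnack's inequality its gradient is at most $C\Gamma/H$ on $\mathbb D(x_0,2H)$.

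On this last disc, the Green function with pole $\xi\in\mathbb D(x_0,3H)$ differs from $-\log|\zeta-\xi|$ by a function with gradient at most $C/H$. Finally,

$$\int_{x_0-H}^{x_0+H}\big|\log|t+r-\xi|-\log|t-\xi|\big|\,dt\le Cr\log H .$$

Adding these contributions gives (A2).

Choose $x_0$ uniformly on the circle and $x$ uniformly in $[x_0-H,x_0+H]$, so that $x$ is also uniform on the circle. By (A1) and (3), outside an event of probability $CH^{-1/4}$ we have both $v\le X(x_0)+\Gamma$ on $\mathbb D(x_0,4H)$ and $|X(x)-X(x_0)|\le\Gamma$. If in addition $m(x)>\eta$, and $H$ is so large that $\Gamma\ge\log(1/\eta)$, then $x_0$ is active with $x_1=x$. Markov's inequality and (A2) give

$$\mathrm{Prob}\big(m(x)>\eta,\ |v(x+r)-v(x)|>1\big)\le CrH^{-1/4}\log H. \tag{A3}$$

Let $S=\{x:\eta<m(x)\le\Lambda\}$ and $p=\mathrm{Prob}(x\in S)$. For an integer $n\ge2$ and $r_0\ge1$, the sum $\sum_{i=1}^n1_S(x+ir_0)$ has mean square at least $n^2p^2$. Hence, for some $r\in\{r_0,\dots,(n-1)r_0\}$,

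$$\mathrm{Prob}(x\in S,\ x+r\in S)\ge p^2-1/n .$$

On this event, either $|v(x+r)-v(x)|>1$, or

$$|X(x+r)-X(x)|\le a:=1+\log(\Lambda/\eta).$$

With (A3), for $H\ge nr_0$ this gives

$$p^2\le\frac1n+\max_{1\le i<n}\mathrm{Prob}\big(|X(x+ir_0)-X(x)|\le a\big)+Cnr_0H^{-1/4}\log H .$$

Choose $n$ first, then $r_0$ by (S2), then $H$, and finally $N_0$, so that each term is at most $\eta^2/12$. None of these choices depends on $m$. Then $p\le\eta/2$, and $\mathrm{Prob}(m(x)>\eta)\le\eta$. ∎
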